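\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ulthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{ulrem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\End}{End}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bm}{{\boldsymbol{\mu}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
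\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Multigraded characters of Cherednik algebras]{Multigraded characters of\\ restricted rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mathi\"a and Thiel showed that, at generic parameters, the graded characters of the simple modules for the restricted rational Cherednik algebra of $C_\ell\wr\frS_n$ are one-variable specializations of wreath Macdonald polynomials. We show that the grading has a canonical refinement, with $\ell$ variables for every diagonal of the multipartition, and we compute the refined character. It has an explicit Schur positive deformation in one further variable, from which a monomial substitution recovers the wreath Macdonald polynomial at arbitrary $q$ and $t$.
\end{abstract}

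\maketitle

\section*{Introduction}

Etingof and Ginzburg \cite{EG} attached to a complex reflection group $W$ and a parameter $\bc$ the rational Cherednik algebra. At $\hbar=0$ it has a finite-dimensional $\Z$-graded quotient, the \emph{restricted} rational Cherednik algebra, whose simple modules $L(\lambda)$ are indexed by the irreducible characters of $W$. Gordon \cite{Gor} found that for $W=\frS_n$ the graded $W$-character of $L(\lambda)$ is a specialized Macdonald polynomial.

For the wreath product $W=C_\ell\wr\frS_n$, the irreducible characters are indexed by $\ell$-multipartitions $\bl$ of $n$. Here Haiman \cite{Hai} proposed \emph{wreath Macdonald polynomials} $H_\bl(q,t)$. Their existence and Schur positivity were proved by Bezrukavnikov and Finkelberg \cite{BF} and extended by Losev \cite{Los1,Los2}. Mathi\"a and Thiel \cite{MT} proved that for generic $\bc$
\begin{equation}\label{eq:MT}
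\ch L(\bl)=t^{\,b(\bl^*)}H_\bl(t,t^{-1}),
\end{equation}
where $b(\bl^*)$ is the degree in which the trivial representation occurs.

Both sides of \eqref{eq:MT} hide further variables. On the right, one of the two parameters has been lost, and so has the dependence of $H_\bl$ on an $\ell$-core, which we encode by a \emph{multicharge} $d\in\R^\ell$. On the left, as we will see, the $\Z$-grading is only the total degree of a much finer grading.

Let $I$ be the set of diagonals of $\bl$. Take a variable $v$ and variables $\bz=(z_{a,i})$ with $a\in I$ and $i\in\Z/\ell\Z$. In Definition \ref{def:H} we introduce a multisymmetric function $\cH^d_\bl(v,\bz)$ as a hook product times a sum over tableaux. Its value at $v=1$ does not depend on $d$. Our main result (Theorems \ref{thm:char} and \ref{thm:main}) is:

\begin{ulthm}
Let $W=C_\ell\wr\frS_n$ and let $\bl$ be an $\ell$-multipartition of $n$.
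\begin{enumerate}[label=(\alph*)]
\item For every parameter $\bc$, the $\Z$-grading of $L(\bl)$ has a canonical $W$-stable refinement. For generic $\bc$ it is a grading by $\N^{I\times\Z/\ell\Z}$, and
\[ \ch L(\bl)=\cH^d_\bl(1,\bz). \]
For arbitrary $\bc$ this formula, with some variables identified, holds if and only if $\dim L(\bl)=|W|$.
\item The Schur coefficients of $\cH^d_\bl(v,\bz)$ lie in $\N[v^{\pm1},\bz]$.
\item For a diagonal $a$ of content $p$ in the component $j$, substitute
\[ v=qt,\qquad z_{a,i}=\begin{cases} q&\text{if } d_j+p\geq d_i,\\ t^{-1}&\text{if } d_j+p<d_i.\end{cases} \]
Then $\cH^d_\bl$ becomes $H^d_\bl(q,t)$ times an explicit monomial.
\end{enumerate}
\end{ulthm}

Formula \eqref{eq:MT} is what remains of (a) and (c) when $v=1$ and all the $z_{a,i}$ are equal. By (b), the grading in (a) can be refined by one more $\Z$-grading so that the full two-parameter polynomial $H^d_\bl(q,t)$ is, up to a monomial, a graded character of $L(\bl)$.

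The multigrading comes from Hamiltonian vector fields of central elements. Part (c) rests on a triangularity property of LLT polynomials, which we derive from a bilinear recursion in a quantum group. Part (b) follows by applying (c) to wreath products with much larger $\ell$ and invoking the positivity theorem of \cite{BF,Los1,Los2}.

Two natural problems are not solved here. The first is to compute the multigraded character when $\dim L(\bl)<|W|$, and to find an analogue for other reflection groups. The second concerns $v$. The last refinement mentioned above is not canonical, and our formula does not make the positivity in (b) manifest.

\begin{ulrem}
For $\frS_n$, Griffeth has realized the two-parameter Macdonald polynomials on $L(\lambda)$, by a filtration \cite{Gri14} and recently by a bigrading \cite{Gri26}. Our starting point is his description of the spectrum of standard modules \cite{Gri10}. The idea of letting boxes move around a cylinder, with one winding number for each label, comes from Webster \cite{Web1,Web2}. The hook product is a multigraded form of the one in Bellamy's work on endomorphisms of Verma modules \cite{Bel}. The inversion statistic is modelled on \cite{HHL}, and comparing multipartitions box by box is as in \cite{DG}. Proposition \ref{prop:local} was suggested by results on chromatic quasisymmetric functions \cite{SW,CM}, and the recursion in its proof resembles a $Q$-system \cite{DK}. The multi-$t$ Macdonald polynomials studied in \cite{LOR} are a different refinement, for $\ell=1$.
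\end{ulrem}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Review of wreath Macdonald polynomials}

\subsection{Multipartitions}

Fix $\ell,n\geq1$ and an $\ell$-multipartition $\bl=(\lambda^{(0)},\dots,\lambda^{(\ell-1)})$ of $n$, identified with its set of boxes. A box $b$ has a component $j(b)\in\{0,\dots,\ell-1\}$, a row $\row(b)\geq1$, and a content $\ct(b)$, which is its column minus its row. We write $b\leq b'$ if $b$ lies weakly north-west of $b'$ in the same component. Two boxes of one component whose contents differ by at most one are comparable.

The \emph{diagonal} of $b$ is $a(b)=(j(b),\ct(b))$, and $I$ is the set of diagonals of $\bl$. Given variables $Z_a$ for $a\in I$, let $Z_{[b]}$ be the product of the $Z_{a(b')}$ over the boxes $b'$ in the hook of $b$. Gansner's formula \cite{Gan} states that
\begin{equation}\label{eq:gansner}
\sum_{\pi}\prod_{b}Z_{a(b)}^{\pi(b)}=\prod_{b}(1-Z_{[b]})^{-1},
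\end{equation}
where $\pi$ runs over the weakly increasing maps $\bl\to\N$.

A \emph{shift function} is a weakly increasing map $k\colon\bl\to\Z$ with $k(b)\geq j(b)$ for all $b$. Its \emph{pieces} are the nonempty fibers of $b\mapsto(j(b),k(b))$. They are skew diagrams. We put
\[ \bz^k=\prod_{b\in\bl}\ \prod_{j(b)<i\leq k(b)}z_{a(b),i}, \]
reading the second index of $z$ modulo $\ell$.

\subsection{Multisymmetric functions}

We work with functions that are symmetric in each of $\ell$ alphabets $X^{(i)}$, $i\in\Z/\ell\Z$. The Frobenius character map $\ch$ sends the simple module $\bl$ of $W=C_\ell\wr\frS_n$ to $s_\bl=\prod_j s_{\lambda^{(j)}}[X^{(j)}]$. As in \cite{MT}, the characters of $C_\ell$ are numbered so that a coordinate function on $\C^n$ has number $1$. We write $\langle f,\mathbf 1\rangle$ for the multiplicity of the trivial character in $f$. It is the value of $f$ when $X^{(0)}$ is the single letter $1$ and the other alphabets are empty. Let $\Phi_q$ be the plethystic substitution $X^{(i)}\mapsto X^{(i)}-qX^{(i+1)}$.

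A \emph{multicharge} is a vector $d=(d_0,\dots,d_{\ell-1})\in\R^\ell$ whose entries are pairwise incongruent modulo $\Z$. We set
\[ u(b)=d_{j(b)}+\ct(b), \]
and write $u(a)$ for the value of $u$ on a diagonal $a$. Everything below depends only on the integers $\lfloor d_i-d_j\rfloor$, so we may assume $d\in(\frac1\ell\Z)^\ell$ when convenient. In that case the integers $\ell(d_j+\lambda^{(j)}_r-r)$, for all $j$ and all $r\geq1$, are the bead positions of a single partition, whose $\ell$-core depends only on $d$. We write $\bl\leq_d\bm$ if the partition for $\bm$ dominates the one for $\bl$.

Up to the numbering of the alphabets, these are the orders attached in \cite{OS} to the elements of the affine symmetric group. They include Haiman's orders for all $\ell$-cores.

\begin{thm}[\cite{BF,Los1,Los2}, see {\cite[Thm.~3.16]{OS}}]\label{thm:BF}
For every multicharge $d$ there is a $\Q(q,t)$-basis $H^d_\bl(q,t)$ of the multisymmetric functions of degree $n$ such that $\langle H^d_\bl,\mathbf 1\rangle=1$ and
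\begin{equation}\label{eq:tri}
\Phi_qH^d_\bl\in\langle s_\bm\mid\bm\geq_d\bl\rangle,\qquad
\Phi_{1/t}H^d_\bl\in\langle s_\bm\mid\bm\leq_d\bl\rangle.
\end{equation}
Its Schur coefficients lie in $\N[q^{\pm1},t^{\pm1}]$.
\end{thm}

Over any extension field of $\Q(q,t)$, a function satisfying \eqref{eq:tri} is a multiple of $H^d_\bl$. Indeed, the first condition puts it in the span of the $H^d_\bm$ with $\bm\geq_d\bl$, and the second in the span of those with $\bm\leq_d\bl$.

\begin{lem}\label{lem:order}
If there is a bijection $\beta\colon\bl\to\bm$ with $u(b)\leq u(\beta b)$ for all $b$, then $\bl\leq_d\bm$.
\end{lem}

\begin{proof}
Write $x_+=\max(x,0)$. For partitions of equal size, dominance is equivalent to the corresponding inequalities between the sums $\sum_p(p-x)_+$ over the bead positions $p$, for all $x\in\R$. Adding a box $b$ moves a bead from $\ell u(b)-\ell$ to $\ell u(b)$. This increases the sum by $(\ell u(b)-x)_+-(\ell u(b)-\ell-x)_+$, which is a nondecreasing function of $u(b)$.
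\end{proof}

\subsection{LLT polynomials}

A \emph{cluster} $D$ is a finite disjoint union of skew diagrams, called its pieces, together with a function $\tilde u\colon D\to\R$. On each piece, $\tilde u$ must be the content plus a constant, and these constants must be pairwise incongruent modulo $\Z$.

A pair of boxes $(b',b)$ is \emph{attacking} if $0<\tilde u(b)-\tilde u(b')<1$. For a semistandard filling $T$, let $\inv_D(T)$ count the attacking pairs with $T(b')>T(b)$. The LLT polynomial
\[ G_D[X;v]=\sum_T v^{\inv_D(T)}x^T \]
is a symmetric function \cite{LLT,HHL}. At $v=1$ it is the product of the skew Schur functions of the pieces.

For an order ideal $D'\subseteq D$, let $\inv(D',D)$ count the attacking pairs with $b\in D'$ and $b'\notin D'$. Splitting the alphabet in two gives
\begin{equation}\label{eq:coprod}
G_D[Y+X;v]=\sum_{D'}v^{\inv(D',D)}\,G_{D'}[Y;v]\,G_{D\setminus D'}[X;v].
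\end{equation}
Let $D^{\mathrm t}$ be the transposed cluster, with $\tilde u$ replaced by $-\tilde u$. Transposing a standard filling complements its descent set and its set of inversions. If $A(D)$ is the number of attacking pairs, we therefore have
\begin{equation}\label{eq:transp}
G_D[X;v]=v^{A(D)}\,\omega\,G_{D^{\mathrm t}}[X;v^{-1}].
\end{equation}

\section{Restricted rational Cherednik algebras}

\subsection{Standard modules}

Let $\sH_\hbar$ be the rational Cherednik algebra of $W$ at the parameter $\bc$. It is a free $\C[\hbar]$-module, where $\hbar$ is the parameter called $t$ in \cite{EG}. Put $\sH=\sH_\hbar/\hbar\sH_\hbar$.

The standard module $\Delta_\hbar=\C[\hbar,x_1,\dots,x_n]\otimes\bl$ is graded by the degree in $x$. Put $\Delta=\Delta_\hbar/\hbar\Delta_\hbar$. The quotient of $\Delta$ by the invariants of positive degree in $\C[x]^W$ is the baby Verma module $M(\bl)$. The simple module $L=L(\bl)$ is the quotient of $\Delta$ by the largest graded submodule that is zero in degree $0$.

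We will use the following facts from \cite[Thm.~1.7]{EG} and \cite[Sec.~5]{Gor}. If $\dim L=|W|$, then $L$ is the regular representation of $W$, and every composition factor of $M(\bl)$ is a shift of $L$. For generic $\bc$ we have $\dim L=|W|$.

Fix a primitive $\ell$th root of unity $\zeta$. Let $\zeta_s$ be the generator of the $s$th factor $C_\ell$ that multiplies $x_s$ by $\zeta$.

\begin{prop}[\cite{DO,Gri10,Web1}]\label{prop:DO}
There are commuting elements $\xi_1,\dots,\xi_n\in\sH_\hbar$ of degree zero, which also commute with the $\zeta_s$, and numbers $\kappa',\kappa_0,\dots,\kappa_{\ell-1}$ depending linearly on $\bc$, with the following properties. Put $\kappa(b)=\kappa_{j(b)}+\kappa'\ct(b)$, and let $S$ be the algebra of symmetric polynomials in the pairs $(\xi_s,\zeta_s)$.
\begin{enumerate}[label=(\roman*)]
\item The algebra $S$ commutes with $W$. Symmetric polynomials in the $\xi_s$ alone are central modulo $\hbar$.
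\item The graded pieces of $\Delta_\hbar$ have filtrations, stable under $S$ and $W$, whose subquotients $V_k$ are indexed by the shift functions $k$. The module $V_k$ is free over $\C[\hbar]$, lies in degree $\sum_b(k(b)-j(b))$, and has character
\[ \prod_{\theta\text{ a piece of }k}s_\theta[X^{(k(\theta))}]. \]
An element of $S$ acts on $V_k$ by its value at the pairs
\[ \bigl(\kappa(b)+\hbar(k(b)-j(b)),\ \zeta^{k(b)}\bigr),\qquad b\in\bl. \]
\end{enumerate}
\end{prop}

\begin{proof}
We indicate how to read this off from the references. In the notation of \cite{Gri10}, which numbers the characters of $C_\ell$ in the opposite direction and writes $\kappa$ for $\hbar$, take $\xi_s=z_s-\hbar-\sum_p d_{p-1}e_{sp}$. Up to normalization, these are the modified Dunkl--Opdam elements of \cite[Sec.~2]{Web1}. They generate with $W$ a generalized graded Hecke algebra, in which $S$ is central. The two remaining generators in the presentation of \cite{Web1} permute the $\xi_s$ cyclically modulo $\hbar$. This gives (i).

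For (ii), filter $\Delta_\hbar$ by the $\frS_n$-orbits of the monomials in $x$, in dominance order. The subquotient for the orbit of $x^\nu$ is induced from $x^\nu\otimes\bl$. By the branching rule it is the direct sum of modules $V_k$ with the stated characters, where $k-j$ takes the values $\nu_1,\dots,\nu_n$. By \cite[Thm.~5.1]{Gri10} the filtration is stable under the $\xi_s$. If $\nu$ is minimal in its orbit for the order used there, that theorem also shows that the $\xi_s$ act diagonally on $x^\nu\otimes\bl$ in the subquotient, with the stated eigenvalues. Since $S$ commutes with $W$, this determines its action on $V_k$.
\end{proof}

For generic $\bc$, that is, outside the hyperplane arrangement of \cite{BST}, the function $\kappa(b)$ takes different values on different diagonals of $\bl$.

\subsection{The multigrading}

In this subsection $\bc$ is arbitrary. Let $J$ be the set of values of $\kappa(b)$ on $\bl$. We identify $z_{a,i}$ with $z_{a',i}$ whenever $\kappa$ has the same value on $a$ and $a'$, so the variables are indexed by $J\times\Z/\ell\Z$.

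Fix $e\in J$ and $i\in\Z/\ell\Z$. Choose polynomials $g$ and $\chi$ with $g(e')=0$ and $g'(e')=\chi(e')=\delta_{ee'}$ for all $e'\in J$. Write $\overline m\in\{0,\dots,\ell-1\}$ for the remainder of $m$ modulo $\ell$. Choose a polynomial $\eta$ with $\eta(\zeta^m)=\overline{m-i}$ for all $m$.

By Proposition \ref{prop:DO}, the element $\sum_s g(\xi_s)$ is central modulo $\hbar$ and annihilates the generating subspace $\bl$ of $\Delta$. It therefore maps $\Delta_\hbar$ into $\hbar\Delta_\hbar$, and
\[ N_{e,i}=\frac1\ell\Bigl(\frac1\hbar\sum_s g(\xi_s)-\sum_s\chi(\xi_s)\eta(\zeta_s)+\sum_{\kappa(b)=e}\overline{j(b)-i}\Bigr) \]
is an operator on $\Delta_\hbar$, and hence on $\Delta$.

These operators have degree zero, and they commute with each other and with $W$. Since $\sum_s g(\xi_s)$ is central modulo $\hbar$, the commutator $[N_{e,i},h]$ lies in $\sH_\hbar$ for every $h\in\sH_\hbar$. On $V_k/\hbar V_k$ the operator $N_{e,i}$ acts by the scalar
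\[ \sum_{\kappa(b)=e}\frac{k(b)-j(b)-\overline{k(b)-i}+\overline{j(b)-i}}{\ell}, \]
which is the exponent of $z_{e,i}$ in $\bz^k$.

The joint generalized eigenspaces of the $N_{e,i}$ thus form a $W$-stable grading of $\Delta$ by $\N^{J\times\Z/\ell\Z}$, whose total degree is the original grading. Other choices of $g$ and $\chi$ give operators that commute with these and have the same eigenvalues on each $V_k/\hbar V_k$, so they give the same grading. From now on $\ch$ records this grading. We have shown that
\begin{equation}\label{eq:chDelta}
\ch\Delta=\sum_k\bz^k\prod_{\theta\text{ a piece of }k}s_\theta[X^{(k(\theta))}].
\end{equation}

\begin{prop}\label{prop:L}
The multigrading descends to $L$. If $\dim L=|W|$, then $\ch\Delta=F\cdot\ch L$ for a scalar series $F$ whose terms, apart from the constant term $1$, have positive total degree.
\end{prop}

\begin{proof}
Let $N$ be one of the operators $N_{e,i}$, and let $R$ be the kernel of $\Delta\to L$. Since $[N,\sH]\subseteq\sH$, the space $R+NR$ is a graded submodule. It is zero in degree $0$, so it equals $R$. Thus $N$ acts on $L$.

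It follows that the annihilator $\mathfrak j\subseteq\sH$ of $L$ is stable under $[N,\cdot\,]$, and so the submodules $\mathfrak j^m\Delta$ are stable under $N$. Each layer $\mathfrak j^m\Delta/\mathfrak j^{m+1}\Delta$ is a module over $\sH/\mathfrak j=\End(L)$, so it has the form $L\otimes E_m$. On this layer $N-N|_L\otimes1$ commutes with $\End(L)$, so it comes from an operator on $E_m$. The character of the layer is therefore a scalar multiple of $\ch L$.

Now let $\dim L=|W|$. The quotient of $\Delta$ by any power of the augmentation ideal of $\C[x]^W$ has a finite filtration by shifts of $M(\bl)$. It is therefore annihilated by a power of $\mathfrak j$. Hence each graded piece of $\Delta$ is exhausted by finitely many layers, and we can add up their characters. The normalization of $F$ holds because $\Delta$ and $L$ agree in degree $0$.
\end{proof}

\section{Generalization to several variables}

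\subsection{The polynomials $\cH^d_\bl$}

Fix a multicharge $d$. Let $\cA$ be the set of pairs $(b',b)$ of boxes of $\bl$ that satisfy one of the following:
\begin{itemize}
\item $0<u(b)-u(b')<1$;
\item $u(b)=u(b')$ and $\row(b)>\row(b')$;
\item $u(b)=u(b')+1$ and $\row(b)<\row(b')$.
\end{itemize}
For a filling $y\colon\bl\to\R$ we put
\[ \inv(y)=\sum_{(b',b)\in\cA}\Bigl\lceil\frac{y(b')-y(b)}{\ell}\Bigr\rceil. \]

Choose real numbers $0<\vartheta_1<\vartheta_2<\dots<1$. A \emph{periodic tableau} is a semistandard filling of the form $y(b)=k(b)+\vartheta_{m(b)}$, where $k$ is a shift function. Its weight is
\[ v^{\inv(y)}\,\bz^k\prod_b x^{(k(b))}_{m(b)}, \]
where $x^{(i)}_1,x^{(i)}_2,\dots$ are the letters of $X^{(i)}$.

For a box $b$, consider the number of pairs in $\cA$ with first entry $b$ and the number with second entry $b$. Neither changes when $b$ is replaced by the next box $b_1$ on its diagonal. The first count loses $b_1$ and gains the right neighbour of $b$. The second gains $b$ and loses the box below $b$. Let $\epsilon_{a(b)}$ be the first number minus the second, and put
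\[ Z_a=v^{\epsilon_a}\prod_{i\in\Z/\ell\Z}z_{a,i}. \]

\begin{defn}\label{def:H}
Let $\cM^d_\bl(v,\bz)$ be the sum of the weights of all periodic tableaux, and let
\[ \cH^d_\bl(v,\bz)=\prod_{b\in\bl}(1-Z_{[b]})\cdot\cM^d_\bl(v,\bz). \]
\end{defn}

For the moment these are power series in $\bz$. To see that they are multisymmetric, we express them through LLT polynomials. For a shift function $k$ and $0\leq i<\ell$, let $D_i(k)$ be the cluster formed by the pieces of $k$ on which $k\equiv i\pmod\ell$. We take $\tilde u=u+\varepsilon k$, with $\varepsilon>0$ sufficiently small.

\begin{lem}\label{lem:inv}
Let $O\subseteq\R$ be an open interval of length one and let $k$ be a shift function. There is an integer $e(k)$ such that every semistandard filling $y$ with $y(b)\in k(b)+O$ for all $b$ satisfies
\[ \inv(y)=e(k)+\sum_i\inv_{D_i(k)}(y-k). \]
\end{lem}

\begin{proof}
We have $y(b')-y(b)=k(b')-k(b)+\sigma$ with $|\sigma|<1$. If $b$ and $b'$ lie in different clusters, the summand of $\inv(y)$ for $(b',b)\in\cA$ does not depend on $\sigma$. If they lie in the same cluster, it is $(k(b')-k(b))/\ell$, plus $1$ when $\sigma>0$.

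A pair of $\cA$ inside one piece consists of comparable boxes in different rows. The sign of $\sigma$ is then prescribed, so the summand is constant.

It remains to see that a pair in different pieces of one cluster lies in $\cA$ exactly when it is attacking. This is clear for different components. Within one component we need only consider $u(b)-u(b')\in\{0,1\}$, and then the boxes are comparable. If $u(b)=u(b')$, both conditions say $k(b)>k(b')$. If $u(b)=u(b')+1$, both say $k(b)<k(b')$.
\end{proof}

Taking $O=(0,1)$ we obtain
\begin{equation}\label{eq:MLLT}
\cM^d_\bl=\sum_k v^{e(k)}\bz^k\prod_{i}G_{D_i(k)}[X^{(i)};v].
\end{equation}

The periodic tableaux that contribute to $\langle\cM^d_\bl,\mathbf 1\rangle$ are those with $m=1$ and with $k$ divisible by $\ell$ everywhere. The smallest one has $k(b)=\ell(\row(b)-1)$ in the component $0$, and $k(b)=\ell\row(b)$ in the other components. Let $\mathsf m_\bl$ be its monomial in $v$ and $\bz$. The others arise by adding $\ell\pi$ for a weakly increasing $\pi\colon\bl\to\N$, which multiplies the monomial by $\prod_bZ_{a(b)}^{\pi(b)}$. By \eqref{eq:gansner},
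\begin{equation}\label{eq:triv}
\langle\cM^d_\bl,\mathbf 1\rangle=\mathsf m_\bl\prod_b(1-Z_{[b]})^{-1},\qquad \langle\cH^d_\bl,\mathbf 1\rangle=\mathsf m_\bl.
\end{equation}
The total degree of $\mathsf m_\bl$ in $\bz$ is the number $b(\bl^*)$ in \eqref{eq:MT}.

\subsection{The character formula}

\begin{thm}\label{thm:char}
Let $\bc$ be arbitrary, and identify $z_{a,i}$ with $z_{a',i}$ whenever $\kappa$ has the same value on $a$ and $a'$. Then
\[ \ch L(\bl)=\cH^d_\bl(1,\bz) \]
if and only if $\dim L(\bl)=|W|$. For generic $\bc$ the formula holds and no variables are identified.
\end{thm}

\begin{proof}
Comparing \eqref{eq:chDelta} with \eqref{eq:MLLT} gives $\ch\Delta=\cM^d_\bl(1,\bz)$. Suppose that $\dim L=|W|$. Then the trivial representation occurs once in $L$, so $\langle\ch L,\mathbf 1\rangle$ is a monomial. By Proposition \ref{prop:L} and \eqref{eq:triv}, at $v=1$ we have
\[ F\cdot\langle\ch L,\mathbf 1\rangle=\mathsf m_\bl\prod_b(1-Z_{[b]})^{-1}. \]
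The terms of lowest total degree show that $\langle\ch L,\mathbf 1\rangle=\mathsf m_\bl$. Hence $F=\prod_b(1-Z_{[b]})^{-1}$, and the formula follows.

In particular it holds for generic $\bc$. So $\cH^d_\bl(1,\bz)$ is a polynomial that becomes the regular character at $\bz=1$. This gives the converse.
\end{proof}

\subsection{A triangularity property of LLT polynomials}

Let $D$ be a cluster and $\delta\in\R$. Suppose that $D$ has a \emph{distinguished piece}, which is a Young diagram, possibly empty, with $\tilde u=\ct+\delta$. The constants of the other pieces are assumed incongruent to $\delta$. Define
\begin{equation}\label{eq:Theta}
\Theta_{D,\delta}[X;v]=\sum_{D'}v^{\inv(D',D)+|\{b\in D'\,:\,\tilde u(b)<\delta\}|}\,G_{D'}[-X;v]\,G_{D\setminus D'}[X;v],
\end{equation}
where $D'$ runs over the order ideals that do not meet the distinguished piece.

\begin{prop}\label{prop:local}
If $s_\mu$ occurs in $\Theta_{D,\delta}$, then there is a bijection $\beta\colon D\to\mu$ with $\tilde u(b)\leq\delta+\ct(\beta b)$ for all $b$.
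\end{prop}

We prove this in the rest of the subsection, by writing $\Theta_{D,\delta}$ as the value of a linear form on a quantum group.

Put $\lev(b)=\lceil\tilde u(b)-\delta\rceil$ and $\psi(b)=\tilde u(b)-\delta-\lev(b)\in(-1,0]$. The function $\psi$ is constant on each piece, separates the pieces, and vanishes on the distinguished one. A pair $(b',b)$ is attacking in exactly two cases:
\begin{itemize}
\item $\lev(b)=\lev(b')$ and $\psi(b')<\psi(b)$;
\item $\lev(b)=\lev(b')+1$ and $\psi(b)<\psi(b')$.
\end{itemize}

Let $M=|D|$, and fix an integer $N$ larger than $M$ and than all $|\lev(b)|$. Consider the quiver with vertices $-N,\dots,N$ and $*$, and with arrows $p+1\to p$ and $*\to0$. Let $U$ be the $\Q(v)$-algebra with one generator $f_p$ for each vertex and the following relations. Generators at non-adjacent vertices commute. If $y$ is the generator at the tail of an arrow and $x$ the one at its head, then
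\begin{align}
v\,x^2y-(1+v)\,xyx+yx^2&=0,\label{eq:S1}\\
v\,xy^2-(1+v)\,yxy+y^2x&=0.\label{eq:S2}
\end{align}
These are Ringel's relations \cite{Rin}. Up to a twist by a bicharacter, $U$ is the positive part of a quantized enveloping algebra. The latter is a flat deformation of an enveloping algebra \cite[Sec.~33.1]{Lus}, so $U$ has no zero divisors.

Adjoin commuting invertible elements $K_p$, for $-N\leq p\leq N$, such that $f_{p'}K_p=vK_pf_{p'}$ for $p'\leq p$ and $K_p$ commutes with the remaining generators. The resulting algebra $\hat U$ again has no zero divisors.

Add to the poset $D$ an element of level $*$, which lies below the distinguished piece and belongs to no attacking pair. For a word $f_{p_0}\cdots f_{p_M}$, let $\phi(f_{p_0}\cdots f_{p_M})$ be the sum of $v^{\inv}$ over the linear extensions of this poset with level sequence $p_0,\dots,p_M$. Here $\inv$ counts the attacking pairs $(b',b)$ in which $b$ comes first. On words of other lengths $\phi$ is zero.

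\begin{lem}
The linear form $\phi$ is well defined on $U$.
\end{lem}

\begin{proof}
Two consecutive entries of a linear extension with distinct, non-adjacent levels are incomparable and do not attack. They can be exchanged, which gives the commutation relations.

For \eqref{eq:S1}, fix a linear extension outside three consecutive positions. These positions are occupied by boxes $b_1,b_2$ of the same level and an element $b_3$ whose level is at the tail of the arrow. The boxes $b_1$ and $b_2$ lie in different pieces, since otherwise two further boxes would have to come between them. Say $\psi(b_1)<\psi(b_2)$.

Suppose first that $b_3$ is incomparable with both. Then it forms an attacking pair with neither of them, with $b_2$ only, or with both. Up to a common factor, the contributions to $(x^2y,\,xyx,\,yx^2)$ in these three cases are
\[ (1+v,\ 1+v,\ 1+v),\qquad(1+v,\ 2v,\ v+v^2),\qquad(1+v,\ v+v^2,\ v^2+v^3). \]
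Each triple satisfies \eqref{eq:S1}.

Suppose instead that $b_3$ is comparable with $b_i$. Then their order is prescribed. The indicator function of that order is a linear combination of the constant function $1$ and the function that equals $v$ if $b_3$ precedes $b_i$ and $1$ otherwise. These two functions are the weights obtained by making $b_3$ incomparable with $b_i$ and moving $\psi(b_3)$ slightly above or below $\psi(b_i)$. So this case reduces to the previous one. For the extra element the same argument applies with $\psi=0$.

Relation \eqref{eq:S2} is checked in the same way, and the same three triples appear for $(xy^2,\,yxy,\,y^2x)$. For the arrow $*\to0$ it is trivial, because $\phi$ vanishes on words containing $f_*$ twice.
\end{proof}

Let $[m]=(v^m-1)/(v-1)$ and $h(x)=\sum_m x^m/[m]!$, so that $h(vx)=(1+(v-1)x)h(x)$. For a central variable $w$ put
\[ \bh_p(w)=h(wf_{-N})\cdots h(wf_p),\qquad Y_p(w)=\bh_p(vw)\,\bh_p(w)^{-1}. \]

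The series $\bh_p(w)$ and $\bh_p(w')$ commute. To see this we compute in the Hall algebra of the quiver $p\to\dots\to-N$, which is presented by the above relations \cite{Rin}. There $\bh_p(w)$ is the sum of $w^{\dim E}[E]$ over all semisimple representations $E$. The coefficient of a representation $E$ in the product is the sum of $w^{\dim E/E'}w'^{\dim E'}$ over the subrepresentations with $\operatorname{rad}E\subseteq E'\subseteq\operatorname{soc}E$. If there is such an $E'$, all indecomposable summands of $E$ have length at most two, so $\dim\operatorname{rad}E=\dim E/\operatorname{soc}E$. The sum is then symmetric in $w$ and $w'$.

Let $\alpha_w$ be conjugation by $\bh_N(w)$. These automorphisms commute with each other, and $\alpha_w(K_p)=K_pY_p(w)$. Put
\[ \tau_{p,m}=\alpha_{w_1}\cdots\alpha_{w_m}(K_p),\qquad\rho_m=\alpha_{w_1}\cdots\alpha_{w_m}(K_0f_*). \]
We extend $\phi$ to $K_0U$ by $\phi(K_0f)=\phi(f)$.

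\begin{lem}\label{lem:phi}
We have $\Theta_{D,\delta}[-w_1-\dots-w_M;v]=\phi(\rho_M)$.
\end{lem}

\begin{proof}
For a subcluster $C$ define $\phi_C$ in the same way as $\phi$, but without the extra element. Linear extensions of $C$ with weakly increasing levels exist only if $C$ is a horizontal strip. In that case $m$ boxes of one level attack each other, and summing over their orders gives $[m]!$. Hence $\phi_C(\bh_N(w))=G_C[w;v]$.

The forms $\phi_C$ of a product expand by the same rule as \eqref{eq:coprod}. So $\phi_C$ sends $\bh=\bh_N(w_1)\cdots\bh_N(w_M)$ to $G_C[w_1+\dots+w_M;v]$. By induction on $|C|$, using $\bh\bh^{-1}=1$, it sends $\bh^{-1}$ to $G_C[-w_1-\dots-w_M;v]$.

Now expand $\phi(\bh K_0f_*\bh^{-1})$ according to the set $D'$ of boxes that precede the extra element. This set avoids the distinguished piece. Moving $K_0$ to the left contributes a factor $v$ for each box of $D'$ of level at most $0$, that is, with $\tilde u<\delta$. The result is \eqref{eq:Theta}.
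\end{proof}

\begin{lem}\label{lem:hirota}
Each $Y_p(w)$ is a polynomial in $w$ and has degree at most one in each of $f_{-N},\dots,f_p$. For $R=K_0f_*$ and $1\leq p\leq N$ we have
\begin{align}
(v-1)\,\alpha_w(R)\,K_0&=v\,\alpha_w(K_0)\,R-R\,\alpha_{vw}(K_0),\label{eq:H0}\\
(v-1)\,\alpha_w\alpha_{w'}(K_{p-1})\,K_p&=v\,\alpha_w(K_p)\,\alpha_{vw'}(K_{p-1})-\alpha_{w'}(K_{p-1})\,\alpha_{vw}(K_p).\label{eq:H1}
\end{align}
\end{lem}

\begin{proof}
Let $x=f_p$, and let $y$ be any element that satisfies \eqref{eq:S1} and commutes with the coefficients of $\bh_{p-1}(w)$. Relation \eqref{eq:S1} says that $y'=vxy-yx$ commutes with $x$. By induction, $yx^m=v^mx^my-[m]x^{m-1}y'$. Therefore $h(vwx)\,y\,h(wx)^{-1}=y+wy'$.

With $P=h(vwx)h(wx)^{-1}=1+(v-1)wx$ we have $(v-1)(y+wy')=vPy-yP$. Multiplying by $\bh_{p-1}(vw)$ on the left and by $\bh_{p-1}(w)^{-1}$ on the right gives
\begin{equation}\label{eq:G}
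(v-1)\,\bh_p(vw)\,y\,\bh_p(w)^{-1}=v\,Y_p(w)\,y-y\,Y_p(w).
\end{equation}
For $y=f_{p+1}$ this yields $Y_{p+1}=Y_p+w(vY_pf_{p+1}-f_{p+1}Y_p)$. Since $Y_{-N}=1+(v-1)wf_{-N}$, the first claim follows.

Suppose now that $y$ also commutes with $f_{p+1},\dots,f_N$. Then $\alpha_w(K_py)=K_p\bh_p(vw)\,y\,\bh_p(w)^{-1}$. Using \eqref{eq:G} and $Y_p(w)K_p=K_pY_p(vw)$ we get
\begin{equation}\label{eq:G2}
(v-1)\,\alpha_w(K_py)\,K_p=v\,\alpha_w(K_p)\,yK_p-K_py\,\alpha_{vw}(K_p).
\end{equation}
For $p=0$ and $y=f_*$ this is \eqref{eq:H0}.

For \eqref{eq:H1} take $y=K_p^{-1}K_{p-1}Y_{p-1}(w')$. It commutes with the coefficients of $\bh_{p-1}(w)$ and with $f_{p+1},\dots,f_N$. Since $Y=Y_{p-1}(w')$ has degree at most one in $f_{p-1}$, relation \eqref{eq:S2} gives
\[ vYx^2-(1+v)xYx+x^2Y=0. \]
Together with $xK_p^{-1}K_{p-1}=v^{-1}K_p^{-1}K_{p-1}x$, this shows that $y$ satisfies \eqref{eq:S1}. Finally $K_py=\alpha_{w'}(K_{p-1})$ and $yK_p=\alpha_{vw'}(K_{p-1})$, so \eqref{eq:G2} becomes \eqref{eq:H1}.
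\end{proof}

For $r\in\Z$, let $\deg_r$ be the total degree in the generators $f_p$ with $r\leq p\leq N$. It is additive on products in $\hat U[w_1,w_2,\dots]$, because this ring has no zero divisors.

\begin{lem}\label{lem:deg}
For $m\leq M$, the series $\rho_m$ is a polynomial in $w_1,\dots,w_m$, and
\[ \deg_r\rho_m\leq\sum_{i=1}^m(i-r)_+. \]
\end{lem}

\begin{proof}
We first show by induction on $m$ that $\tau_{p,m}$ is a polynomial for $p\geq0$ and $p+m\leq N$. This is known for $m\leq1$. Apply $\alpha_{w_1}\cdots\alpha_{w_m}$ to \eqref{eq:H1}, with $w'=w_{m+1}$ and $w=w_{m+2}$. The left side becomes $(v-1)\tau_{p-1,m+2}\,\tau_{p,m}$, and the right side is a polynomial by induction. Since $\tau_{p,m}$ is an invertible power series in $w_1,\dots,w_m$, the series $\tau_{p-1,m+2}$ has bounded degree in $w_{m+2}$. It is symmetric in its variables, so it is a polynomial.

Put $\gamma_{p,m}=\deg_r\tau_{p,m}$. The same identity gives
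\[ \gamma_{p-1,m+2}-\gamma_{p-1,m+1}\leq\gamma_{p,m+1}-\gamma_{p,m}. \]
Iterating, and using the first claim of Lemma \ref{lem:hirota}, we find
\[ \gamma_{0,m+1}-\gamma_{0,m}\leq\gamma_{m,1}-\gamma_{m,0}=\deg_rY_m\leq(m+1-r)_+. \]

Now apply $\alpha_{w_1}\cdots\alpha_{w_m}$ to \eqref{eq:H0}, with $w=w_{m+1}$. As before, $\rho_{m+1}$ is a polynomial, and
\[ \deg_r\rho_{m+1}-\deg_r\rho_m\leq\gamma_{0,m+1}-\gamma_{0,m}. \]
The claim follows since $\deg_r\rho_0=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $n_r(D)$ be the number of boxes of $D$ of level at least $r$. For a partition $\mu$, let $n_r(\mu)$ be the number of its boxes of content at least $r$. Since $\tilde u\leq\delta+\lev$, it suffices to show that $n_r(D)\leq n_r(\mu)$ for all $r$.

Going up in dominance order moves boxes to larger contents, so $n_r(\mu)$ is nondecreasing in $\mu$. We may therefore assume that $\mu$ is minimal among the partitions occurring in $\Theta_{D,\delta}$. Let $\nu$ be the transpose of $\mu$. Substituting $-X$ for $X$ transposes Schur functions up to sign. By minimality, the monomial $w^\nu$ occurs in $\Theta_{D,\delta}[-w_1-\dots-w_M;v]$. By Lemma \ref{lem:phi}, $\phi$ does not vanish on the coefficient of $w^\nu$ in $\rho_M$. That coefficient thus has $\deg_r\geq n_r(D)$.

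On the other hand, $\rho_M=\alpha_{w_{m+1}}\cdots\alpha_{w_M}(\rho_m)$ for every $m$, and each power of $w_i$ comes with one generator. Lemma \ref{lem:deg} gives
\[ n_r(D)\leq\sum_{i\leq m}(i-r)_++\sum_{i>m}\nu_i. \]
The sequence $(i-r)_+$ is nondecreasing and $\nu_i$ is nonincreasing. For a suitable $m$ the right side is therefore $\sum_i\min(\nu_i,(i-r)_+)$. Counting column by column shows that this is $n_r(\mu)$.
\end{proof}

\subsection{The main theorem}

Let $\operatorname{sp}$ denote the substitution
\[ v=qt,\qquad z_{a,i}=\begin{cases}q&\text{if }u(a)\geq d_i,\\ t^{-1}&\text{if }u(a)<d_i.\end{cases} \]
As $t^{-1}=q/v$, it takes power series in $\bz$ to power series in $q$ with coefficients in $\Z[v^{\pm1}]$. We regard $\Q(q,t)$ as a subfield of $\Q(v)((q))$.

\begin{thm}\label{thm:main}
For every multicharge $d$ and every $\ell$-multipartition $\bl$ we have
\[ \operatorname{sp}\cH^d_\bl=\operatorname{sp}(\mathsf m_\bl)\cdot H^d_\bl(q,t). \]
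Moreover, the Schur coefficients of $\cH^d_\bl(v,\bz)$ lie in $\N[v^{\pm1},\bz]$.
\end{thm}

\begin{proof}
For the first claim, by \eqref{eq:triv} and the remark after Theorem \ref{thm:BF}, it is enough to show that $\operatorname{sp}\cM^d_\bl$ satisfies \eqref{eq:tri}.

Take new alphabets $Y^{(i)}$ and substitute $X^{(i)}+Y^{(i+1)}$ for $X^{(i)}$. By \eqref{eq:MLLT}, the result is again a sum over tableaux. We may place the letters of $X^{(i)}$ in the interval $(i,i+\frac12)$ and those of $Y^{(i)}$ in $(i-\frac12,i)$, periodically modulo $\ell$.

Group the tableaux $y$ by the shift function $k$ that records the integer nearest to $y(b)$. Lemma \ref{lem:inv} with $O=(-\frac12,\frac12)$ shows that the contribution of $k$ is
\[ v^{e(k)}\bz^k\prod_{i=0}^{\ell-1}\ \sum_{D'}v^{\inv(D',D_i(k))}\Bigl(\prod_{b\in D'}z_{a(b),i}^{-1}\Bigr)G_{D'}[Y^{(i)};v]\,G_{D_i(k)\setminus D'}[X^{(i)};v]. \]
Here $D'\subseteq D_i(k)$ is the order ideal of boxes with $y(b)<k(b)$. Since $y(b)>j(b)$, it avoids the piece on which $j=k=i$. That piece is a Young diagram, and we take it as the distinguished piece, with $\delta_i=d_i+\varepsilon i$. For a box outside this piece, $u(b)<d_i$ is equivalent to $\tilde u(b)<\delta_i$.

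To compute $\Phi_q\operatorname{sp}\cM^d_\bl$ we put $Y^{(i)}=-qX^{(i)}$. A box of $D'$ then contributes $qz_{a(b),i}^{-1}$, which is $v$ if $\tilde u(b)<\delta_i$ and $1$ otherwise. So the $i$th factor above is $\Theta_{D_i(k),\delta_i}[X^{(i)};v]$. If $s_\bm$ occurs in the product, Proposition \ref{prop:local} provides bijections $D_i(k)\to\mu^{(i)}$. Since $\varepsilon$ is small, they combine to a bijection $\beta\colon\bl\to\bm$ with $u(b)\leq u(\beta b)$. By Lemma \ref{lem:order} we have $\bm\geq_d\bl$.

To compute $\Phi_{1/t}\operatorname{sp}\cM^d_\bl$ we put $Y^{(i)}=-t^{-1}X^{(i)}$. Now a box of $D'$ contributes $v^{-1}$ if $\tilde u(b)>\delta_i$ and $1$ otherwise. By \eqref{eq:transp}, the $i$th factor is a power of $v$ times
\[ \omega\,\Theta_{D_i(k)^{\mathrm t},-\delta_i}[X^{(i)};v^{-1}]. \]
This time Proposition \ref{prop:local} gives a bijection with $u(b)\geq u(\beta b)$, so $\bm\leq_d\bl$. This proves the first claim.

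For positivity, let $g\geq1$ and $\ell'=g\ell$. Let $\bl'$ be the $\ell'$-multipartition with $\lambda^{(j)}$ in position $gj$ and all other components empty. Let $d'$ be a multicharge with $d'_{gj}=d_j$.

In $\cH^{d'}_{\bl'}$, set to zero every alphabet whose index is not divisible by $g$, and rename $X^{(gi)}$ as $X^{(i)}$. This operation preserves Schur positivity. The surviving periodic tableaux correspond to those of $\bl$ by dividing the shift function by $g$, and $\inv$ is unchanged. So $\operatorname{sp}\cH^{d'}_{\bl'}$ becomes the value of $\cH^d_\bl$ at
\begin{equation}\label{eq:dense}
z_{a,i}=q^{g}v^{-n_{a,i}},\qquad n_{a,i}=\bigl|\{\,i'\mid g(i-1)<i'\leq gi,\ d'_{i'}>u(a)\}\bigr|,
\end{equation}
where the indices of $d'$ are read modulo $\ell'$. By the first claim and Theorem \ref{thm:BF}, this value has Schur coefficients in $\N[q^{\pm1},v^{\pm1}]$.

The numbers $u(a)$ for $a\in I$ are distinct. By choosing $g$ and the new entries of $d'$, we can make the contribution of these entries to $n_{a,i}$ any $\N$-valued nonincreasing function of $u(a)$, independently for each $i$. The vectors $(n_{a,i})$ that arise are therefore Zariski dense.

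Fix a total degree in $\bz$. The substitution \eqref{eq:dense} separates it from the other total degrees by the power of $q$. Only finitely many monomials $v^s\bz^\gamma$ of that degree occur in $\cH^d_\bl$, and we can choose $(n_{a,i})$ so that their exponents $s-\sum n_{a,i}\gamma_{a,i}$ are pairwise distinct. Hence the coefficient of each monomial is Schur positive.

Finally, $\cH^d_\bl(1,\bz)$ is a polynomial by Theorem \ref{thm:char}. By positivity nothing cancels at $v=1$, so $\cH^d_\bl(v,\bz)$ has only finitely many terms.
\end{proof}

\subsection{Type $B_2$ example}

Let $\ell=n=2$, and write $X=X^{(0)}$ and $Y=X^{(1)}$. Every bipartition of $2$ has two diagonals. We denote the variables for the first by $\alpha_0,\alpha_1$ and those for the second by $\beta_0,\beta_1$.

For $\bl=((2),\emptyset)$, with the diagonal of content $0$ taken first, the set $\cA$ is empty and
\begin{align*}
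\cH^d_\bl={}&s_2[X]+\beta_0\beta_1\,s_{11}[X]+(\beta_1+\alpha_1\beta_0\beta_1)\,s_1[X]s_1[Y]\\
&+\alpha_1\beta_1\,s_2[Y]+\alpha_1\beta_0\beta_1^2\,s_{11}[Y].
\end{align*}
Setting all variables equal to $t$ gives the coefficients $1,\ t^2,\ t+t^3,\ t^2,\ t^4$ found in \cite{MT}. The multigrading separates the two summands in degree $2$.

For $\bl=((1),(1))$ and $0<d_1-d_0<1$, with the box in the component $0$ taken first, the two boxes form a pair in $\cA$. We get
\[ \cH^d_\bl=\beta_0\bigl(v^{-1}s_2[X]+s_{11}[X]\bigr)+(1+\alpha_1\beta_0)\,s_1[X]s_1[Y]+\alpha_1\bigl(s_2[Y]+v\,s_{11}[Y]\bigr). \]
At $v=1$ this is the multigraded character of $L(\bl)$ for generic $\bc$. The substitution $\operatorname{sp}$ sends $\alpha_1$ to $t^{-1}$, $\beta_0$ to $q$, and $\mathsf m_\bl=v^{-1}\beta_0$ to $t^{-1}$. Theorem \ref{thm:main} then gives
\[ H^d_\bl(q,t)=s_2[X]+s_2[Y]+(q+t)\,s_1[X]s_1[Y]+qt\bigl(s_{11}[X]+s_{11}[Y]\bigr). \]

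\begin{thebibliography}{Web22}

\bibitem[Bel14]{Bel} G.~Bellamy, \emph{Endomorphisms of Verma modules for rational Cherednik algebras}, Transform. Groups 19 (2014).

\bibitem[BST18]{BST} G.~Bellamy, T.~Schedler, and U.~Thiel, \emph{Hyperplane arrangements associated to symplectic quotient singularities}, in: Phenomenological approach to algebraic geometry, Banach Center Publ. 116 (2018).

\bibitem[BF14]{BF} R.~Bezrukavnikov and M.~Finkelberg, \emph{Wreath Macdonald polynomials and the categorical McKay correspondence}, with an appendix by V.~Vologodsky, Camb. J. Math. 2 (2014).

\bibitem[CM18]{CM} E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. 31 (2018).

\bibitem[DK10]{DK} P.~Di Francesco and R.~Kedem, \emph{$Q$-systems, heaps, paths and cluster positivity}, Comm. Math. Phys. 293 (2010).

\bibitem[DG10]{DG} C.~Dunkl and S.~Griffeth, \emph{Generalized Jack polynomials and the representation theory of rational Cherednik algebras}, Selecta Math. 16 (2010).

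\bibitem[DO03]{DO} C.~Dunkl and E.~Opdam, \emph{Dunkl operators for complex reflection groups}, Proc. London Math. Soc. 86 (2003).

\bibitem[EG02]{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002).

\bibitem[Gan81]{Gan} E.~R.~Gansner, \emph{The Hillman--Grassl correspondence and the enumeration of reverse plane partitions}, J. Combin. Theory Ser. A 30 (1981).

\bibitem[Gor03]{Gor} I.~Gordon, \emph{Baby Verma modules for rational Cherednik algebras}, Bull. London Math. Soc. 35 (2003).

\bibitem[Gri10]{Gri10} S.~Griffeth, \emph{Orthogonal functions generalizing Jack polynomials}, Trans. Amer. Math. Soc. 362 (2010), arXiv:0707.0251.

\bibitem[Gri14]{Gri14} S.~Griffeth, \emph{Macdonald polynomials as characters of Cherednik algebra modules}, 2014.

\bibitem[Gri26]{Gri26} S.~Griffeth, \emph{The $n!$ theorem via quaternionic rotation of Cherednik algebras}, arXiv:2611.27113.

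\bibitem[HHL05]{HHL} J.~Haglund, M.~Haiman, and N.~Loehr, \emph{A combinatorial formula for Macdonald polynomials}, J. Amer. Math. Soc. 18 (2005).

\bibitem[Hai03]{Hai} M.~Haiman, \emph{Combinatorics, symmetric functions, and Hilbert schemes}, in: Current developments in mathematics 2002, Int. Press, 2003.

\bibitem[LLT97]{LLT} A.~Lascoux, B.~Leclerc, and J.-Y.~Thibon, \emph{Ribbon tableaux, Hall--Littlewood functions, quantum affine algebras, and unipotent varieties}, J. Math. Phys. 38 (1997).

\bibitem[LOR22]{LOR} S.~J.~Lee, J.~Oh, and B.~Rhoades, \emph{Haglund's conjecture for multi-$t$ Macdonald polynomials}, arXiv:2203.04590.

\bibitem[Los14]{Los1} I.~Losev, \emph{On Procesi bundles}, Math. Ann. 359 (2014).

\bibitem[Los15]{Los2} I.~Losev, \emph{Procesi bundles and symplectic reflection algebras}, arXiv:1501.00643.

\bibitem[Lus93]{Lus} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

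\bibitem[MT22]{MT} D.~Mathi\"a and U.~Thiel, \emph{Wreath Macdonald polynomials at $q=t$ as characters of rational Cherednik algebras}, Trans. Amer. Math. Soc. 375 (2022), 8945--8968.

\bibitem[OS23]{OS} D.~Orr and M.~Shimozono, \emph{Wreath Macdonald polynomials, a survey}, arXiv:2308.12166.

\bibitem[Rin90]{Rin} C.~M.~Ringel, \emph{Hall algebras and quantum groups}, Invent. Math. 101 (1990).

\bibitem[SW16]{SW} J.~Shareshian and M.~Wachs, \emph{Chromatic quasisymmetric functions}, Adv. Math. 295 (2016).

\bibitem[Web16]{Web1} B.~Webster, \emph{Representation theory of the cyclotomic Cherednik algebra via the Dunkl--Opdam subalgebra}, arXiv:1609.05494.

\bibitem[Web22]{Web2} B.~Webster, \emph{Coherent sheaves and quantum Coulomb branches II: quiver gauge theories and knot homology}, arXiv:2211.02099.

\end{thebibliography}

\end{document}
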